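\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\hol}{Hol}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weiss's theorem on the unit disk, with the sharp order of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every free probability preserving action of $\aut(\D)$ is isomorphic to the action by pre-composition on a space of holomorphic functions of order at most $2$ and lower order at most $1$. Both numbers are optimal: a non-constant holomorphic function that depends equivariantly on a hyperbolic Poisson process has order at least $2$ and lower order at least $1$.

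We also prove an equivariant Weierstrass theorem, by which every non-periodic invariant point process on the disk is the zero set of an invariant random holomorphic function. On the unit ball of $\C^n$, $n\ge2$, the existence theorem fails.

The lower bound combines a spectral gap with the Ornstein--Uhlenbeck semigroup. For the upper bound, we build a subharmonic weight along a sparse forest of geodesic segments.
\end{abstract}

\section{Introduction}

Answering a question of Mackey, B.~Weiss \cite{weiss} proved that every free probability preserving action of $\C$ carries a measurable function which is entire and non-constant along almost every orbit. This leads to two problems about growth. How slowly can such a function grow if we may choose the action? How slowly can it grow if the action is given? These were studied by Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS} and by Gl\"ucksam \cite{Gl}, respectively. Weiss's theorem has since been extended to $\C^n$ \cite{GW}, strengthened to an isomorphism theorem \cite{DS}, and complemented by an equivariant Weierstrass theorem \cite{SSW,SSW2}. The Euclidean constructions exhaust the orbits by nested families of compact sets, which is possible because translation groups are amenable.

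Free probability preserving actions of $\aut(\D)$ admit no such exhaustion. Nevertheless, Buhovsky found an $\aut(\D)$-invariant probability measure on the non-constant functions in $\hol(\D,\C)$, and Ivrii and Kreitner \cite{IK} solved the first growth problem on the disk. Write $M_f(R)$ for the maximum of $|f|$ over the points within hyperbolic distance $R$ of the origin. They showed that, for non-decreasing $G$, the bound $\log M_f(R)=O(G(R))$ can hold almost surely precisely when $\int^\infty R\,G(R)^{-1}dR<\infty$. Their examples and Buhovsky's are lifted from specially chosen Riemann surfaces, and say nothing about an action given in advance. Here we prove Weiss's theorem itself on the disk, and find the smallest order of growth that can be achieved for all free actions.

By an \emph{action} we mean a Borel right action $(x,m)\mapsto xm$ of $\aut(\D)$ on a standard probability space $(X,\Prob)$ that preserves $\Prob$. It is \emph{free} if almost all stabilizers are trivial. An \emph{equivariant holomorphic function} is a Borel map $x\mapsto f_x\in\hol(\D,\C)$, defined on an invariant set of full measure, such that
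$$
f_{xm}=f_x\circ m,\qquad m\in\aut(\D).
$$
It is \emph{non-trivial} if almost every $f_x$ is non-constant. Other equivariant objects are defined in the same way. The \emph{Poisson action} is the free action $(\Pi,m)\mapsto m^{-1}(\Pi)$ on a Poisson process $\Pi\subset\D$ whose intensity is a positive multiple of hyperbolic area. The \emph{order} and \emph{lower order} of $f\in\hol(\D,\C)$ are
$$
\overline\rho(f)=\limsup_{R\to\infty}\frac{\log^+\log^+M_f(R)}{R},\qquad
\underline\rho(f)=\liminf_{R\to\infty}\frac{\log^+\log^+M_f(R)}{R}.
$$
Since the circle $|z|=r$ has hyperbolic radius $\log\frac{1+r}{1-r}$, these are the classical notions.

\begin{theorem}\label{main}
{\em (i)} Every free action of $\aut(\D)$ admits a non-trivial equivariant holomorphic function with
$$
\overline\rho(f_x)\le2\qquad\text{and}\qquad\underline\rho(f_x)\le1
$$
almost surely. The map $x\mapsto f_x$ can be chosen injective, so that it is an isomorphism between the given action and an action on $\hol(\D,\C)$.

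{\em (ii)} For the Poisson action, every non-trivial equivariant holomorphic function almost surely satisfies
$$
\overline\rho(f_x)\ge2\qquad\text{and}\qquad\underline\rho(f_x)\ge1.
$$
\end{theorem}

If we give up control of the growth, we can prescribe the zeros. A \emph{divisor} is a locally finite subset of $\D$ with positive integer multiplicities.

\begin{theorem}\label{weierstrass}
Let $x\mapsto Z_x$ be an equivariant divisor on a free action of $\aut(\D)$. There is an equivariant holomorphic function such that $f_x$ has zero divisor $Z_x$ almost surely. In particular, an invariant point process on $\D$ whose symmetry group in $\aut(\D)$ is almost surely trivial is the zero set of an invariant random holomorphic function.
\end{theorem}

Weiss's theorem is true in $\C^n$ for all $n$. For balls, it holds only in dimension one:

\begin{theorem}\label{ball}
For $n\ge2$, every equivariant holomorphic function for the Poisson action of $\aut(\mathbb B^n)$ is almost surely constant.
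\end{theorem}

\begin{remark}
(i) Freeness cannot be dropped from Theorems \ref{main}(i) and \ref{weierstrass}. If almost every stabilizer is a cocompact lattice, then $f_x$ is constant by the maximum principle.

(ii) The minimal growth depends drastically on the action. The product of an example from \cite{IK} with the Poisson action is a free action that allows $\log M_f(R)=O(R^3)$. The Poisson action alone forces $\log M_f(R)\ge e^{(2-o(1))R}$ along a sequence of radii. Even the order of Buhovsky's example, which is $1$, cannot be attained there.
\end{remark}

We write $d$, $A_h$ and $\Delta_h$ for the distance, area and Laplacian of the metric of curvature $-1$, and $B(a,r)$ for a closed hyperbolic ball. Euclidean area is denoted by $A$.

\section{Tails and growth}\label{sec:tails}

Let $u\ge0$ be a random continuous subharmonic function on $\D$ which is almost surely non-constant and has an $\aut(\D)$-invariant law. Our main example is $u=\log(1+|f|^2)$. Fix a torsion-free cocompact lattice $\Gamma\subset\aut(\D)$ and a number $D\ge1$ such that the balls $B(\gamma(0),D)$, $\gamma\in\Gamma$, cover $\D$. Put
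$$
U_\gamma=\max_{B(\gamma(0),D)}u,\qquad U=U_{\mathrm{id}},\qquad
\Gamma_R=\{\gamma\in\Gamma:d(0,\gamma(0))\le R\}.
$$
Comparing areas gives $|\Gamma_R|\asymp e^R$.

\begin{lemma}\label{tail}
There is a constant $c>0$ such that $\Prob(U>t)\ge c/t$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ denote the average over $B(0,1)$ with respect to $A_h$. Set $g=\sqrt{1+u^2}$ and $\delta=\mathcal Ag-g(0)$. By Jensen's inequality and subharmonicity, $\delta\ge0$, with strict inequality unless $u$ is constant on $B(0,1)$. By invariance, $\delta>0$ with positive probability.

The function $g_t=\min(g,t+1)$ is bounded and has an invariant law, so $\mathcal Ag_t-g_t(0)$ has mean zero. This random variable equals $\delta$ when $U\le t$, and is always at least $-(t+1)$. Hence
$$
(t+1)\,\Prob(U>t)\ge\E\bigl[\delta\,\one_{\{U\le t\}}\bigr].
$$
The right side increases to $\E\delta\in(0,\infty]$.
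\end{proof}

The next lemma turns subharmonicity into a \emph{linear} inequality for $U^p$.

\begin{lemma}\label{linear}
For $0<p\le1$ and $R\ge2D+1$,
$$
U^p\le Ce^{-pR}\sum_{\gamma\in\Gamma_R}U_\gamma^p,
$$
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
For $z\in B(0,D)$, the ball $B(z,R-2D)$ has area comparable to $e^R$ and is covered by the balls $B(\gamma(0),D)$ with $\gamma\in\Gamma_R$. The sub-mean value property gives $U\le Ce^{-R}\sum_{\Gamma_R}U_\gamma$. Now use the subadditivity of $t\mapsto t^p$.
\end{proof}

Until the end of Section \ref{sec:hyper}, we assume that $u$ is an equivariant function of the Poisson process. It is convenient to generate this process from Gaussian variables. Equip $\Omega=\mathbb R^\Gamma$ with the product of standard Gaussian measures and the action $(\omega\gamma)_{\gamma'}=\omega_{\gamma\gamma'}$. Choose a Borel map $\pi$ that transforms a standard Gaussian variable into a Poisson process on a fundamental domain of $\Gamma$. Then
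$$
\Pi(\omega)=\bigcup_{\gamma\in\Gamma}\gamma\bigl(\pi(\omega_\gamma)\bigr)
$$
is a Poisson process on $\D$, and $\Pi(\omega\gamma)=\gamma^{-1}\Pi(\omega)$. We may thus regard $U$ as a function on $\Omega$, with $U_\gamma(\omega)=U(\omega\gamma)$. Define
$$
\Sigma_Rv(\omega)=\sum_{\gamma\in\Gamma_R}v(\omega\gamma),
$$
and let $L^2_0\subset L^2(\Omega)$ be the subspace of functions of mean zero. The following spectral estimate is standard.

\begin{lemma}\label{gap}
For $R\ge1$, the norm of $\Sigma_R$ on $L^2_0$ is at most $CRe^{R/2}$.
\end{lemma}

\begin{proof}
The non-constant finite products of normalized Hermite polynomials in distinct coordinates form an orthonormal basis of $L^2_0$. Since $\Gamma$ is torsion-free, it permutes this basis freely. It therefore suffices to bound the symmetric matrix $\one\{d(\gamma(0),\gamma'(0))\le R\}$ on $\ell^2(\Gamma)$.

Let $k(z)=(1-|z|^2)^{1/2}/|1-z|$ be the square root of the Poisson kernel. Its mean over $\partial B(z,r)$ is $\Xi(r)k(z)$, where the spherical function $\Xi$ satisfies $\Xi(r)\lesssim(1+r)e^{-r/2}$. As $\log k$ is Lipschitz in the hyperbolic metric,
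$$
\sum_{\gamma':\,d(z,\gamma'(0))\le R}k(\gamma'(0))\lesssim\int_{B(z,R+1)}k\,dA_h\lesssim Re^{R/2}k(z).
$$
Schur's test gives the result.
\end{proof}

\begin{lemma}\label{hitting}
For $R\ge1$ and $t>0$,
$$
\Prob\Bigl(\max_{B(0,R+D)}u\le t\Bigr)\le\frac{CR^2e^{-R}}{\Prob(U>t)}.
$$
\end{lemma}

\begin{proof}
The random variable $\Sigma_R\one_{\{U>t\}}$ vanishes on the event in question. Its mean is comparable to $e^R\,\Prob(U>t)$, and by Lemma \ref{gap} its variance is at most $CR^2e^R\,\Prob(U>t)$. Apply Chebyshev's inequality.
\end{proof}

\section{Integrability via hypercontractivity}\label{sec:hyper}

Lemma \ref{tail} shows that $\E U=\infty$. We will prove that for the Poisson action, all moments of order greater than $1/2$ are infinite. The idea is to smooth $U^p$ by noise until it belongs to $L^2$, and then to remove the noise gradually, using the spectral gap to keep the norm bounded. Playing a deformation against a spectral gap is a theme of Popa's rigidity theory \cite{Po}.

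Throughout this section, $T$ is a positive multiple of some $\Sigma_R$ whose norm on $L^2_0$ is at most $1/4$. We write $\kappa$ for the constant $T1$.

\begin{lemma}\label{improve}
There is an exponent $q\in(1,2)$ with the following property: if $v\in L^q$ and $0\le v\le Tv$, then $\|v\|_2\le2\kappa\,\E v$.
\end{lemma}

\begin{proof}
The operator $T_0=T-\kappa\E$ has norm at most $1/4$ on $L^2$ and at most $2\kappa$ on $L^1$. By the Riesz--Thorin theorem, its norm on $L^q$ is at most $1/2$ for some $q\in(1,2)$.

Choose $\lambda>0$ so that $\kappa\,\Prob(v>\lambda)^{1/2}\le1/4$. The positive operator $T_1=\one_{\{v>\lambda\}}T$ then has norm at most $3/4$ on both $L^q$ and $L^2$. Iterating the inequality $v\le\lambda+T_1v$ gives
$$
v\le\lambda\sum_{j=0}^{n-1}T_1^j1+T_1^nv.
$$
The last term tends to zero in $L^q$, while the series converges in $L^2$. Thus $v\in L^2$. Finally, $\|v\|_2\le\|Tv\|_2\le\frac14\|v\|_2+\kappa\,\E v$.
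\end{proof}

Let $(P_t)$ be the Ornstein--Uhlenbeck semigroup,
$$
P_tv(\omega)=\int_\Omega v\bigl(e^{-t}\omega+\sqrt{1-e^{-2t}}\,\omega'\bigr)\,d\Prob(\omega').
$$
It is positive, preserves means and commutes with $T$. For $1<s<2$, it is strongly continuous on $L^s$ and has two further properties:
\begin{enumerate}
\item $P_t$ maps $L^s$ into $L^2$ when $e^{-2t}\le s-1$ (Nelson \cite{Ne}).
\item As a function with values in the bounded operators on $L^s$, the map $t\mapsto P_t$ extends holomorphically to a sector $|\arg t|<\theta$, where $\theta=\theta(s)\in(0,\pi/2)$ (Stein \cite[Chapter III, Theorem 1]{St}). On $L^2$ it extends to the right half-plane, by the spectral theorem.
\end{enumerate}

\begin{lemma}\label{continuity}
If $v\in L^s$ for some $s>1$ and $0\le v\le Tv$, then $v\in L^2$.
\end{lemma}

\begin{proof}
We may assume that $s<q$. The functions $v_t=P_tv$ satisfy $0\le v_t\le Tv_t$ and $\E v_t=\E v$. By Nelson's theorem,
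$$
t_0=\inf\{t>0:v_t\in L^2\}
$$
is finite. For every $t>t_0$ we have $v_t\in L^2$, and so $\|v_t\|_2\le2\kappa\,\E v$ by Lemma \ref{improve}. If $t_0=0$, Fatou's lemma finishes the proof.

Suppose that $t_0>0$. For small $\eps>0$, consider the Taylor expansion
$$
v_t=\sum_{n=0}^\infty c_n\,(t-t_0-\eps)^n.
$$
In $L^s$, it is valid in a disk of radius at least $t_0\sin\theta$. In $L^2$, its radius of convergence is at least $\eps$, because $v_t=P_{t-t'}v_{t'}$ with $v_{t'}\in L^2$ whenever $t>t'>t_0$. Define $\alpha\in(0,1)$ by $1/q=\alpha/s+(1-\alpha)/2$. By H\"older's inequality, $\|c_n\|_q\le\|c_n\|_s^\alpha\|c_n\|_2^{1-\alpha}$. The radius of convergence in $L^q$ is therefore at least
$$
(t_0\sin\theta)^\alpha\,\eps^{1-\alpha},
$$
which exceeds $2\eps$ when $\eps$ is small. Hence $v_{t_0-\eps}\in L^q$. By Lemma \ref{improve}, $v_{t_0-\eps}\in L^2$, contradicting the definition of $t_0$.
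\end{proof}

\begin{theorem}\label{moments}
Let $u\ge0$ be an equivariant continuous subharmonic function for the Poisson action which is almost surely non-constant. Then $\E U^p=\infty$ for every $p>1/2$.
\end{theorem}

\begin{proof}
Otherwise, there are $p\in(1/2,1)$ and $s>1$ such that $v=U^p\in L^s$. By Lemma \ref{linear}, $v\le Tv$ for $T=Ce^{-pR}\Sigma_R$. By Lemma \ref{gap}, the norm of $T$ on $L^2_0$ is $O(Re^{(1/2-p)R})$, which is at most $1/4$ for large $R$. Lemma \ref{continuity} gives $\E U^{2p}<\infty$. Since $2p>1$, this contradicts Lemma \ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $u=\log(1+|f|^2)$ and $\eps\in(0,1)$. Apply Lemmas \ref{tail} and \ref{hitting} with integer $R$ and $t=e^{(1-\eps)R}$. By the Borel--Cantelli lemma, almost surely $\max_{B(0,R+D)}u>e^{(1-\eps)R}$ for all large integers $R$. Thus $\underline\rho(f)\ge1-\eps$.

By Theorem \ref{moments}, there are numbers $t_j\ge e^{2j}$, $j\ge1$, with $\Prob(U>t_j)\ge t_j^{-1/2-\eps}$. Put $R_j=(1/2+2\eps)\log t_j$. By Lemma \ref{hitting},
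$$
\Prob\Bigl(\max_{B(0,R_j+D)}u\le t_j\Bigr)\lesssim t_j^{-\eps}\log^2t_j.
$$
The right side is summable, so $\overline\rho(f)\ge(1/2+2\eps)^{-1}$ almost surely. Now let $\eps\to0$.
\end{proof}

\section{A sparse forest}\label{sec:forest}

In Sections \ref{sec:forest}--\ref{sec:zeros}, we work with an arbitrary free action. After removing an invariant null set, we may assume that all stabilizers are trivial. For $S\subset X$, put
$$
S_x=\{m(0):m\in\aut(\D),\ xm\in S\}\subset\D,
$$
so that $S_{xm}=m^{-1}(S_x)$.

By \cite[Corollary 1.2]{Ke92} and \cite[Theorem 2.4]{Sl}, for any compact symmetric neighbourhood $V$ of the identity there is a Borel set $Y\subset X$ such that the sets $yV$, $y\in Y$, are disjoint and $YV^2=X$. We take $V=\{m:d(0,m(0))\le1/2\}$. Then distinct points of $Y_x$ are more than distance $1$ apart, and the balls $B(a,1)$, $a\in Y_x$, cover $\D$. For each $a\in Y_x$, there is a unique $m_a\in\aut(\D)$ with $m_a(0)=a$ and $xm_a\in Y$.

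Fix a Borel injection $\iota:Y\to[1,2]$, and call $\ell(a)=\iota(xm_a)$ the \emph{label} of $a\in Y_x$. By freeness, the points of $Y_x$ have distinct labels. Whenever we select a nearest point, ties are resolved in favour of the smallest label.

For Borel $S\subset Y$, the expected number of points of $S_x$ in a Borel set $B$ is $\nu(S)A_h(B)$ for some constant $\nu(S)$, the \emph{intensity} of $S$. This defines a finite measure $\nu$ on $Y$. We adapt the random construction of small dominating sets \cite[Theorem 1.2.2]{AS}.

\begin{lemma}\label{net}
For every $r\ge2$, there is a Borel set $S\subset Y$ with $\nu(S)\le Cre^{-r}$ such that, for all $x$, every point of $Y_x$ is within distance $r$ of $S_x$.
\end{lemma}

\begin{proof}
Join distinct points $y,ym\in Y$ when $d(0,m(0))\le2r$. This Borel graph has bounded degree, so it has a proper Borel colouring with finitely many colours \cite[Proposition 4.6]{KST}. For each $y\in Y$, the set $Y_y\cap B(0,r)$ has at least $ce^r$ points, and the corresponding elements of $Y$ have distinct colours.

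Let $p=re^{-r}/c$. If $p\ge1$, take $S=Y$. Otherwise, select each colour independently with probability $p$. Let $S'$ be the union of the selected colour classes, and let $S''$ consist of those $y\in Y$ for which $S'_y$ misses $B(0,r)$. The set $S=S'\cup S''$ has the covering property for every selection. The average of $\nu(S)$ over the selections is at most
$$
\nu(Y)\bigl(p+(1-p)^{ce^r}\bigr)\le\nu(Y)(p+e^{-r}),
$$
so some selection satisfies the required bound.
\end{proof}

For $k\ge0$, set
$$
L_k=2^{2^k},\qquad r_k=L_k^2,\qquad n_k=L_k^3,
$$
so that $r_{k+1}=n_kL_k=r_k^2$. Let $S^0=Y$, and for $k\ge1$ let $S^k$ be given by Lemma \ref{net} with $r=r_k$. For $a\in S^k_x$, denote by $a^+$ the nearest point of $S^{k+1}_x$. We call the geodesic segment $[a,a^+]$, which may be degenerate, an \emph{edge of generation $k$}. Divide it into $n_k$ equal parts by points $a=a_0,a_1,\dots,a_{n_k}=a^+$. (The dependence on $k$ is suppressed.) Since $d(a,a^+)\le r_{k+1}$,
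\begin{equation}\label{eq:spacing}
d(a_j,a_{j+1})\le L_k,\qquad d(a_j,a^+)\le r_{k+1}-jL_k.
\end{equation}
For $0\le j\le n_k$, put
$$
E_{k,j}=\bigcup_{a\in S^k_x}B(a_j,L_k+2),\qquad\tau_{k,j}=\max(r_k,jL_k).
$$

\begin{lemma}\label{far}
For all $x$ in an invariant set of full measure and every $\eps>0$, there is a $k_0$ such that
$$
d(0,E_{k,j})>(1-\eps)\,\tau_{k,j},\qquad k\ge k_0,\quad0\le j\le n_k.
$$
\end{lemma}

\begin{proof}
If $d(0,E_{k,j})\le R$, then some $a_j$ lies in $B(0,R+L_k+2)$. We bound the probability of this event in two ways.

Send a unit mass from each $a\in S^k_x$ to $a_j$. By the mass transport principle \cite[Theorem 5.2]{BS}, the expected mass that a set receives equals the expected mass that it sends. The points $a_j$, counted with multiplicity, therefore have intensity $\nu(S^k)$. This gives the bound $Cr_ke^{R+L_k-r_k}$.

On the other hand, by \eqref{eq:spacing}, the event forces $S^{k+1}_x$ to meet the ball of radius $R+L_k+2+r_{k+1}-jL_k$ about the origin. This gives the bound $Cr_{k+1}e^{R+L_k-jL_k}$. Together,
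\begin{equation}\label{eq:rare}
\Prob\bigl(d(0,E_{k,j})\le R\bigr)\le Cr_{k+1}\exp(R+L_k-\tau_{k,j}).
\end{equation}
For $\eps\in(0,1)$ and $R=(1-\eps)\tau_{k,j}$, the right side is at most $CL_k^4\exp(L_k-\eps L_k^2)$, which is summable over $k$ and $j\le L_k^3$. We apply the Borel--Cantelli lemma for each rational $\eps$. The resulting property is invariant, since moving the origin changes distances by a bounded amount.
\end{proof}

From now on, we restrict to this invariant set. Each generation is locally finite, so Lemma \ref{far} shows that the entire family of balls $B(a_j,L_k+2)$ is locally finite. In particular, a compact set meets only finitely many edges.

\section{Weights and peak functions}\label{sec:weight}

As in the Euclidean construction of \cite{BGLS}, we first produce a subharmonic function and then pass to holomorphic functions by $L^2$ methods. Our subharmonic function is a maximum of bumps placed along the edges. Each bump fails to be subharmonic near its centre, where it will be hidden under the next bump.

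\subsection{Bumps}

Let $\psi(r)=e^{-r}/(1+r)$ and write $s=1/(1+r)$. For $r\ge1$ we have $\coth r\le1+s$, and hence
$$
\psi''+\coth r\cdot\psi'=\psi\cdot\bigl[(1+s)(1+s-\coth r)+s^2\bigr]\ge\frac{e^{-r}}{(1+r)^3}.
$$
The left side is the radial form of $\Delta_h$. Define
$$
\beta_{k,a}(z)=\bigl(\psi(d(z,a))-\psi(L_k+2)\bigr)^+,\qquad\Lambda_k=(L_k+3)^3e^{L_k+2}.
$$
These functions have the following properties:
\begin{enumerate}
\item[(a)] $0\le\beta_{k,a}<1$, and $\beta_{k,a}(z)=0$ when $d(z,a)\ge L_k+2$.
\item[(b)] $\Lambda_k\beta_{k,a}\ge1$ on $B(a,L_k+1)$, because $\psi(L_k+1)\ge2\psi(L_k+2)$.
\item[(c)] $\Lambda_k\Delta_h\beta_{k,a}\ge1$ on the annulus $1<d(z,a)<L_k+2$.
\end{enumerate}

\subsection{Assembling the weight}

\begin{lemma}\label{weight}
Given an equivariant continuous function $\eta_x\ge0$, there is an equivariant continuous function $\phi_x\ge1+\eta_x$ with $\Delta_h\phi_x\ge1$ in the sense of distributions. For $\eta=0$, we can arrange that $\Phi_x(R)=\max_{B(0,R)}\phi_x$ satisfies
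\begin{equation}\label{eq:weight-growth}
\limsup_{R\to\infty}\frac{\log\Phi_x(R)}R\le2,\qquad\liminf_{R\to\infty}\frac{\log\Phi_x(R)}R\le1.
\end{equation}
\end{lemma}

\begin{proof}
Define amplitudes $\lambda_k$ on $S^k_x$ by
$$
\lambda_0(a)=1+\max_{B(a,1)}\eta_x,\qquad
\lambda_{k+1}(b)=\Lambda_k^{n_k}\max\{\lambda_k(a):a\in S^k_x,\ a^+=b\}.
$$
The second maximum is over a finite set, and is taken to be $1$ if this set is empty. Let
\begin{equation}\label{eq:weight}
\phi_x=\max\bigl\{\lambda_k(a)\,\Lambda_k^j\,\beta_{k,a_j}\ :\ k\ge0,\ a\in S^k_x,\ 1\le j\le n_k\bigr\}.
\end{equation}
The supports form a locally finite family, so $\phi_x$ is finite and continuous. It is equivariant by construction. We refer to the terms in \eqref{eq:weight} by their indices $(k,a,j)$. By (b) and \eqref{eq:spacing}, the term $(0,a,1)$ is at least $\lambda_0(a)$ on $B(a,1)$. These balls cover $\D$, so $\phi_x\ge1+\eta_x$.

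\medskip
{\em Step 1: the Laplacian.} The term $(k,a,j)$ is everywhere strictly less than $\lambda_k(a)\Lambda_k^j$. By (b), another term is at least this large on $B(a_j,1)$, namely $(k,a,j+1)$ if $j<n_k$, and $(k+1,a^+,1)$ if $j=n_k$. As $\phi_x>0$, a term that attains the maximum at $z$ must therefore satisfy $1<d(z,a_j)<L_k+2$. By (c), near $z$ the function $\phi_x$ is the maximum of finitely many smooth functions with $\Delta_h\ge1$. Since $\Delta_h\log(1-|z|^2)=-1$, it follows that $\phi_x+\log(1-|z|^2)$ is subharmonic, that is, $\Delta_h\phi_x\ge1$.

\medskip
{\em Step 2: the growth.} Let $\eta=0$. As $k\to\infty$, we have $\log\Lambda_k=(1+o(1))L_k$, and therefore
$$
\lambda_k(a)\le\overline\lambda_k:=\prod_{i<k}\Lambda_i^{n_i}=e^{(1+o(1))r_k}.
$$
Uniformly in $a$ and $j$, the term $(k,a,j)$ is thus bounded by
\begin{equation}\label{eq:height}
\exp\bigl((1+o(1))(r_k+jL_k)\bigr)\le\exp\bigl((2+o(1))\,\tau_{k,j}\bigr).
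\end{equation}
Moreover, all terms of generation less than $k$ are bounded by $\overline\lambda_k$.

Fix $\eps\in(0,1)$. By Lemma \ref{far}, a term of large generation vanishes on $B(0,R)$ unless $\tau_{k,j}<R/(1-\eps)$. Hence
$$
\Phi_x(R)\le C_{x,\eps}+\exp\Bigl(\frac{2+\eps}{1-\eps}\,R\Bigr).
$$
For large $k$, the same lemma shows that only generations less than $k$ contribute on $B(0,(1-\eps)r_k)$, so $\Phi_x((1-\eps)r_k)\le\overline\lambda_k$. Letting $\eps\to0$ gives both parts of \eqref{eq:weight-growth}.
\end{proof}

\begin{remark}
For $\eta=0$, estimates \eqref{eq:rare} and \eqref{eq:height} also give $\E\,\Phi_x(R)^p<\infty$ for every fixed $R$ and $0<p<1/2$. The threshold $1/2$ in Theorem \ref{moments} therefore cannot be lowered.
\end{remark}

\subsection{Peak functions}

Let $W(z,a)=\cosh^{-2}(d(z,a)/2)$, so that $W(z,0)=1-|z|^2$. Since $W\asymp e^{-d}$,
\begin{equation}\label{eq:W}
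\sum_{a\in Y_x}W(z,a)^2\le C,\qquad\int_\D W(z,a)^2\,dA_h(a)\le C.
\end{equation}
For a weight $\phi$ from Lemma \ref{weight}, write $\phi_x^*(z)=\max_{B(z,1)}\phi_x$.

\begin{lemma}\label{peak}
There are absolute constants $N,C\ge1$ and a Borel map $(x,a)\mapsto g_{x,a}$ from $X\times\D$ to $\hol(\D,\C)$ such that $g_{xm,m^{-1}(a)}=g_{x,a}\circ m$,
\begin{equation}\label{eq:peak}
g_{x,a}(a)=1\qquad\text{and}\qquad|g_{x,a}(z)|\le C\,W(z,a)^2\,e^{N(\phi_x^*(z)-\phi_x(a))}.
\end{equation}
If $a\in Y_x$, then $g_{x,a}$ vanishes on $Y_x\setminus\{a\}$.
\end{lemma}

\begin{proof}
We begin with $a=0$. Fix a smooth function $\chi\le0$ on $(0,\infty)$ that equals $2\log\tanh(r/2)$ for small $r$ and vanishes for $r\ge1/2$. Put
$$
\sigma_x(z)=\sum_{b\in Y_x\setminus\{0\}}\chi(d(z,b))
$$
if $0\in Y_x$, and $\sigma_x=0$ otherwise. The summands have disjoint supports, so $\Delta_h\sigma_x\ge-C_0$ for an absolute constant $C_0\ge0$. Also $\sigma_x\le0$ and $\sigma_x(0)=0$. With $2N=6+C_0$, the function
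$$
\Psi_x=2N\phi_x+6\log(1-|z|^2)+\sigma_x
$$
is subharmonic. The Ohsawa--Takegoshi theorem \cite{OT}, applied to a point of the disk, provides a holomorphic $g$ with $g(0)=1$ and
$$
I(x,g):=\int_\D|g|^2e^{-\Psi_x}\,dA\le Ce^{-\Psi_x(0)}=Ce^{-2N\phi_x(0)},
$$
where $C$ is absolute. Let $g_{x,0}$ be the unique minimizer of the Hilbert space norm $I(x,\cdot)^{1/2}$ subject to $g(0)=1$. It vanishes at the poles of $\sigma_x$, since $e^{-\sigma_x}$ is not integrable there. The ball $B(z,1)$ contains a Euclidean disk about $z$ of radius comparable to $1-|z|^2$. The sub-mean value property on this disk gives
$$
|g_{x,0}(z)|^2\lesssim\frac{I(x,g_{x,0})}{(1-|z|^2)^2}\,\sup_{B(z,1)}e^{\Psi_x}
\lesssim(1-|z|^2)^4\,e^{2N(\phi_x^*(z)-\phi_x(0))}.
$$

To check measurability, note that $\{(x,g):g(0)=1,\ I(x,g)\le t\}$ is a Borel set, whose sections over $X$ are compact by Montel's theorem and Fatou's lemma. Its projection to $X$ is therefore Borel \cite[Theorem 18.18]{Ke95}. Consequently, the minimal value of $I$ is a Borel function of $x$. The map $x\mapsto g_{x,0}$ then has a Borel graph, and so it is Borel.

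By uniqueness, $g_{xm,0}=g_{x,0}\circ m$ for every rotation $m$. We can therefore define $g_{x,a}=g_{xm,0}\circ m^{-1}$ using any $m$ with $m(0)=a$. These functions have all the stated properties.
\end{proof}

\section{Constructing a holomorphic model}\label{sec:model}

We now prove Theorem \ref{main}(i). As in the Euclidean isomorphism theorem of Duckworth and Slutsky \cite{DS}, injectivity is obtained by making the function remember a cross-section.

Use the weight with $\eta=0$. For $a\in Y_x$, abbreviate $g_a=g_{x,a}$, and let $b_a=m_a^{-1}$, viewed as a bounded holomorphic function whose only zero is $a$. For $t\in\D$, define
$$
F_x=\sum_{a\in Y_x}\ell(a)\,(3g_a^2-2g_a^3),\qquad
H_{x,t}=\sum_{a\in Y_x}e^{t\ell(a)}\,b_a^2\,g_a^2.
$$
By \eqref{eq:W} and \eqref{eq:peak}, both series converge absolutely and locally uniformly, and their sums are bounded by $Ce^{3N\phi_x^*}$. For any fixed $t,c\in\D$, it follows from \eqref{eq:weight-growth} that
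$$
f_x=F_x+cH_{x,t}
$$
is an equivariant holomorphic function with $\overline\rho(f_x)\le2$ and $\underline\rho(f_x)\le1$. Since $g_a$ is equal to $1$ at $a$ and to $0$ at the other points of $Y_x$,
\begin{equation}\label{eq:interpolation}
f_x(a)=\ell(a),\qquad f_x'(a)=0,\qquad a\in Y_x.
\end{equation}
The labels are distinct, so $f_x$ is non-constant. It remains to choose $t$ and $c$ so that $f_x$ determines $x$.

Call $z\in\D$ a \emph{marked point} of $f$ if $f'(z)=0$ and $f(z)\in[1,2]$.

\begin{lemma}\label{marked}
Fix $x$. For almost every $(t,c)\in\D^2$, the set of marked points of $f_x$ is exactly $Y_x$.
\end{lemma}

\begin{proof}
Let $K$ be the discrete set of common zeros of the functions $b_ag_a$. At a point of $K\setminus Y_x$ all the $g_a$ vanish, so $f_x=0$ and the point is not marked. In view of \eqref{eq:interpolation}, we need only exclude marked points outside $K$.

For $z\notin K$, the function $t\mapsto H_{x,t}(z)$ is the Laplace transform of a finite complex measure on $[1,2]$. This measure is non-zero, because the labels are distinct. Hence the transform has countably many zeros. The function $F=F_x$ is non-constant and has countably many critical points. Thus, for all but countably many $t$, the function $H=H_{x,t}$ is not identically zero and does not vanish at any critical point of $F$ outside $K$. Fix such a $t$. As $H$ vanishes on $Y_x$, it is non-constant.

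Suppose that $z\notin K$ is a marked point of $F+cH$. If $H'(z)=0$, then $F'(z)=0$, so $H(z)\ne0$ and $c$ lies on the segment $([1,2]-F(z))/H(z)$. There are only countably many such segments.

Otherwise, $z$ lies in the domain $\{H'\ne0\}$. On this domain, consider the holomorphic functions $Q=-F'/H'$ and $G=F+QH$. We have $c=Q(z)$ and $G(z)\in[1,2]$, so
$$
c\in Q\bigl(G^{-1}([1,2])\bigr).
$$
If $Q$ is constant, this set has at most one point. If not, then $G'=Q'H$ is not identically zero, so $G^{-1}([1,2])$ has zero area, and so does its image under $Q$. In all cases, $c$ belongs to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The set of triples $(x,t,c)$ for which $f_x$ has a marked point outside $Y_x$ is Borel, being the projection of a Borel set with $\sigma$-compact sections \cite[Theorem 18.18]{Ke95}. By Lemma \ref{marked} and Fubini's theorem, we can fix $(t,c)$ so that the marked set of $f_x$ is $Y_x$ for almost every $x$. This property of $x$ is invariant, and we restrict to the points that have it.

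Suppose that $f_x=f_{x'}$. Then $Y_x=Y_{x'}$, and the labels agree by \eqref{eq:interpolation}. For every $a\in Y_x$ we therefore have $xm_a=x'm'_a$, where $m_a(0)=m'_a(0)=a$. In other words, $x'=xm$ for an automorphism $m$ that fixes $a$. By freeness, $m$ does not depend on $a$. It thus fixes all of $Y_x$, and so $x'=x$. Finally, an injective Borel map is a Borel isomorphism onto its image, by the Luzin--Suslin theorem.
\end{proof}

\section{Prescribing the zeros}\label{sec:zeros}

We follow the classical proof of the Weierstrass theorem on an open Riemann surface \cite[Section 26]{Fo}: find a smooth function with the given divisor, then correct it by solving a $\overline\partial$-equation. The forest makes the first step equivariant, and the peak functions do the same for the second.

\begin{proof}[Proof of Theorem \ref{weierstrass}]
{\em Step 1.} For $0<s<1$, choose a smooth real function $\chi_s$, depending on $s$ in a Borel way, that equals $1$ near $[0,s]$ and is supported within hyperbolic distance $1$ of this segment. Using the principal logarithm, define
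$$
Q_{0,s}(z)=\exp\Bigl(\chi_s(z)\log\frac z{z-s}\Bigr),\qquad z\in\D\setminus[0,s].
$$
Near $[0,s]$ this function equals $z/(z-s)$, and we extend it accordingly. For $a\ne b$, set $Q_{a,b}=Q_{0,s}\circ m$, where $m$ is the automorphism with $m(a)=0$ and $s=m(b)>0$. Set $Q_{a,a}=1$. Locally, $Q_{a,b}$ is a smooth non-vanishing multiple of a meromorphic function with divisor $[a]-[b]$.

For $\zeta\in Z_x$, let $\zeta^0$ be the nearest point of $Y_x$, and let $[\zeta^k,\zeta^{k+1}]$ be the edge of generation $k$ that starts at $\zeta^k$. Counting the points of $Z_x$ with multiplicity, put
$$
Q_x=\prod_{\zeta\in Z_x}\Bigl(Q_{\zeta,\zeta^0}\prod_{k\ge0}Q_{\zeta^k,\zeta^{k+1}}\Bigr).
$$
Since $d(\zeta,\zeta^k)\le1+r_1+\dots+r_k$, each edge is used finitely many times. The edges form a locally finite family, so on any compact set only finitely many factors differ from $1$. The divisors telescope. Hence $Q_x$ is locally a smooth non-vanishing multiple of a holomorphic function with divisor $Z_x$.

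It follows that $\xi_x=Q_x^{-1}\,\partial Q_x/\partial\bar z$ extends smoothly to $\D$. The form $\xi_x\,d\bar z$ is equivariant, and so is the continuous function $\eta_x=(1-|z|^2)|\xi_x|$.

\medskip
{\em Step 2.} Apply Lemmas \ref{weight} and \ref{peak} with this $\eta$, and set
$$
w_x(z)=\frac1\pi\int_\D g_{x,a}(z)\,\frac{1-\bar az}{(1-|a|^2)(z-a)}\,\xi_x(a)\,dA(a).
$$
Since $\eta_xe^{-N\phi_x}\le1$, estimate \eqref{eq:peak} shows that this integral is dominated by
$$
Ce^{N\phi_x^*(z)}\int_\D W(z,a)^2\coth\frac{d(z,a)}2\,dA_h(a),
$$
so it converges locally uniformly. As $g_{x,a}(a)=1$, the kernel that multiplies $\xi_x(a)$ differs from the Cauchy kernel $1/(\pi(z-a))$ by a function that is holomorphic in $z$ and locally bounded in $(z,a)$. Thus $\partial w_x/\partial\bar z=\xi_x$.

The fraction in the integrand equals $b'(a)/b(z)$ for any $b\in\aut(\D)$ with $b(a)=0$. It therefore transforms as a function of $z$ and as a $(1,0)$-form in $a$, and a change of variables gives $w_{xm}=w_x\circ m$. We conclude that $f_x=Q_xe^{-w_x}$ is an equivariant holomorphic function with divisor $Z_x$.

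For the last assertion of the theorem, let $X$ be the space of divisors, equipped with the law of the point process, and take $Z_x=x$.
\end{proof}

\section{The unit ball}\label{sec:ball}

In the disk, the set where $f$ is large can be as thin as a neighbourhood of a forest. In higher dimensions, the maximum principle forces this set to branch at a definite rate. For the Poisson action, such branching is ruled out by a theorem of Fr\k{a}czyk.

\begin{theorem}[{\cite[Theorem 1.9]{Fr}}]\label{fraczyk}
Let $\Gamma$ be an exact group, for instance a hyperbolic group. For every finite $S\subset\Gamma$ and $\eps>0$, there is a $\delta>0$ with the following property. Any factor of i.i.d.\ subset $E\subset\Gamma$ with $\Prob(\mathrm{id}\in E)\le\delta$ can be invariantly coupled with a subset $E'\subset E$ such that $\Prob(\mathrm{id}\in E')\le\eps\,\Prob(\mathrm{id}\in E)$ and all components of $E\setminus E'$ in the Cayley graph defined by $S$ are finite.
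\end{theorem}

Let $n\ge2$, and normalize the invariant metric on $\mathbb B^n$ to have sectional curvature at most $-1$. Fix a torsion-free cocompact lattice $\Gamma\subset\aut(\mathbb B^n)$; this is a hyperbolic group. For a holomorphic function $f$ on $\mathbb B^n$ and $u=\log(1+|f|^2)$, define $D$, $\Gamma_R$ and $U_\gamma$ as in Section \ref{sec:tails}, and let $E_t=\{\gamma\in\Gamma:U_\gamma>t\}$.

\begin{lemma}\label{branch}
There is a finite symmetric set $S\subset\Gamma$, independent of $f$ and $t$, such that $|KS\cap E_t|\ge2|K|$ for every finite $K\subset E_t$.
\end{lemma}

\begin{proof}
We use an integer $J$ and a radius $r$, to be chosen in this order. For $\gamma\in K$, pick $z\in B(\gamma(0),D)$ with $u(z)>t$. Since $n\ge2$, there are $J$ complex geodesics through $z$ that make an angle of at least $\pi/4$ with the segment $[z,0]$, and whose pairwise angles are bounded below by a positive number depending only on $J$. (For $z=0$ the first condition is void.) By the maximum principle, the $i$-th complex geodesic contains a point $z_i$ with $d(z,z_i)=r$ and $u(z_i)>t$. Choose $\gamma_i$ with $z_i\in B(\gamma_i(0),D)$. Then $\gamma_i\in\gamma S\cap E_t$, where $S=\Gamma_{r+2D}$.

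Comparison with the hyperbolic plane gives $d(z_i,z_j)\ge2r-C_J$ for $i\ne j$. If $r$ is large in terms of $J$, the elements $\gamma_1,\dots,\gamma_J$ are therefore distinct. The same comparison shows that $z$ lies within a bounded distance of $[0,z_i]$. By convexity of the metric, $\gamma(0)$ is then within a bounded distance of the point reached by travelling from $\gamma_i(0)$ towards the origin for a distance $\min(r,d(0,\gamma_i(0)))$. This bound does not depend on $J$ or $r$. Hence each element of $\Gamma$ arises as some $\gamma_i$ for at most $C_\Gamma$ choices of $\gamma$, and $|KS\cap E_t|\ge J|K|/C_\Gamma$. Take $J\ge2C_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Suppose that $f$ is non-constant with positive probability, and hence almost surely, by ergodicity. As in Section \ref{sec:tails}, $E_t$ is a factor of i.i.d.\ subset of $\Gamma$. The proof of Lemma \ref{tail} applies unchanged in the ball, so $\Prob(\mathrm{id}\in E_t)$ is positive for all $t$. It tends to zero as $t\to\infty$.

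Take $S$ from Lemma \ref{branch} and $0<\eps<1/(1+|S|)$. For large $t$, let $E'\subset E_t$ be given by Theorem \ref{fraczyk}. Let each point of $E'$ send a unit mass to each adjacent component of $E_t\setminus E'$, spread evenly over that component. No point sends more than $|S|$. By Lemma \ref{branch}, a component $K$ has at least $|K|$ neighbours in $E'$, so each of its points receives mass at least $1$. The mass transport principle on $\Gamma$ gives
$$
(1-\eps)\,\Prob(\mathrm{id}\in E_t)\le\Prob(\mathrm{id}\in E_t\setminus E')\le|S|\,\Prob(\mathrm{id}\in E')\le\eps\,|S|\,\Prob(\mathrm{id}\in E_t),
$$
which contradicts the choice of $\eps$.
\end{proof}

\end{document}
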